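\documentclass[12pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\vnten}{{\overline{\otimes}}}
\newcommand{\ip}[2]{{\langle {#1} , {#2} \rangle}}
\newcommand{\mc}{\mathcal}
\newcommand{\G}{\mathbb{G}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{Contractions between quantum convolution algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Daws and Pham proved that an isometric algebra isomorphism
$L^1(\G_2)\to L^1(\G_1)$ comes from an isomorphism of the locally compact
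quantum group $\G_1$ with $\G_2$ or with its commutant. For Kac algebras, and
for all compact and all discrete quantum groups, we obtain the same conclusion
for any injective contractive homomorphism with dense range. The result is
sharp in two ways. The bound $1$ cannot be raised: the Bloch--Wigner
dilogarithm yields non-isomorphic Kac algebras whose convolution algebras are
isomorphic with completely bounded distortion arbitrarily close to $1$. So the
Kalton--Wood theorem has no quantum analogue. Nor can the restriction on the
quantum groups be removed: the statement fails for positive quantum $ax+b$
groups.
\end{abstract}

\section{Introduction}

By a theorem of Wendel \cite{wen1}, the Banach algebra $L^1(G)$, taken up to
isometric isomorphism, determines the locally compact group $G$. Walter
\cite{wal} proved the corresponding result for Fourier algebras, and De
Canni\`ere, Enock and Schwartz \cite{des} for Kac algebras. The general case is
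due to Daws and Pham \cite{dp}. If $\G_1,\G_2$ are locally compact quantum
groups and $T_*:L^1(\G_2)\to L^1(\G_1)$ is an isometric algebra isomorphism,
then its adjoint is, up to a character, a $*$-isomorphism or an
anti-$*$-isomorphism intertwining the coproducts. Thus $\G_1$ is isomorphic to
$\G_2$ or to the commutant $\G_2'$.

In both classical cases the hypothesis has been weakened in two steps. First,
it is enough that $\|T_*\|\leq1$. This is due to Wendel \cite{wen2} for group
algebras (see \cite{aegv} for a Jordan version) and to Pham \cite{pham} for
Fourier algebras. Secondly, there is a gap above $1$. Kalton and Wood \cite{kw}
showed that $L^1(G_1)$ and $L^1(G_2)$ admit an isomorphism of norm less than a
constant $\gamma\approx1.246$ only if $G_1\cong G_2$. Kuznetsova and Roydor
\cite{kr} did the same for Fourier algebras, assuming either that
$\|T_*\|_{cb}<\sqrt{3/2}$ or that $\|T_*\|\|T_*^{-1}\|$ is close enough to $1$.
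These arguments all work with the points of the group. As far as we know,
neither step has been taken for quantum groups, or even for Kac algebras.

Our main result, Theorem~\ref{thm:main}, takes the first step when both quantum
groups are Kac algebras, and when $\G_2$ is an arbitrary compact or discrete
quantum group. In these cases every injective contractive homomorphism
$L^1(\G_2)\to L^1(\G_1)$ with dense range is an isometric isomorphism. We do
not assume surjectivity, a bound on the inverse, or complete boundedness.
Kadison's theorem on isometries, the starting point of \cite{dp}, is therefore
not available, and the adjoint is at first only a positive map. In each of the
three cases we find a family of Schwarz inequalities for this map whose sum is
forced to be an equality.

The second step is impossible. In Theorem~\ref{thm:nogap} we construct Kac
algebras $\G_t$, $t\in\R$, falling into uncountably many isomorphism classes,
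and algebra isomorphisms $L^1(\G_t)\to L^1(\G_s)$ whose completely bounded
norms, and those of their inverses, are at most $e^{\pi^2|t-s|/6}$. So $1$ is
the optimal constant, both in our theorem and in that of Daws and Pham.

Finally, Theorem~\ref{thm:axb} shows that our main result is false for general
locally compact quantum groups, even for completely contractive maps. The
homomorphism constructed there is not surjective. We do not know whether a
contractive \emph{bijective} homomorphism is always isometric; outside the
three classes above, our results do not subsume those of \cite{dp}.

\section{Locally compact quantum groups}

We use the theory of Kustermans and Vaes \cite{kv,kusvn}, in the notation of
\cite{dp}. The predual $L^1(\G)$ of $L^\infty(\G)$ has the product
$\omega\omega'=(\omega\otimes\omega')\Delta$, and
$\ip{x}{u\omega}=\ip{xu}{\omega}$ for $u,x\in L^\infty(\G)$. The fundamental
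unitary $W$ satisfies $\Delta(x)=W^*(1\otimes x)W$. The map
$\lambda:\omega\mapsto(\omega\otimes\iota)(W)$ is a non-degenerate
representation of $L^1(\G)$ on $L^2(\G)$, and the slices
$(\iota\otimes\omega)(W)$ are $\sigma$-weakly dense in $L^\infty(\G)$. If the
scaling group is trivial, as it is for a Kac algebra, then the antipode equals
the unitary antipode $R$, a normal anti-$*$-automorphism, and
\begin{equation}\label{eq:R}
R\big((\iota\otimes\omega)(W)\big)=(\iota\otimes\omega)(W^*)
\qquad(\omega\in\mc B(L^2(\G))_*).
\end{equation}
Subscripts indicate the quantum group to which an object belongs. Inner
products are linear on the left, and infinite sums of operators converge
$\sigma$-weakly. We need the following results from \cite{dp}.

\begin{theorem}[{\cite[Theorems~3.2 and~3.16]{dp}}]\label{thm:dp}
Let $\G,\G_1,\G_2$ be locally compact quantum groups.
\begin{enumerate}
\item Every character of $L^1(\G)$ is a unitary $u$ with
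$\Delta(u)=u\otimes u$, and $\omega\mapsto u\omega$ is an isometric
automorphism of $L^1(\G)$.
\item If $T_*:L^1(\G_2)\to L^1(\G_1)$ is an isometric algebra isomorphism with
adjoint $T$, then $x\mapsto T(x)T(1)^*$ is a $*$-isomorphism or an
anti-$*$-isomorphism intertwining the coproducts. Accordingly, $\G_1$ is
isomorphic to $\G_2$ or to $\G_2'$.
\end{enumerate}
\end{theorem}

\subsection{Positive maps}

Write $x\circ y=\frac12(xy+yx)$. In this subsection $T:M\to N$ is a normal
unital positive map between von Neumann algebras. The two lemmas are variants
of known facts.

\begin{lemma}\label{lem:kad}
We have $T(x)^*\circ T(x)\leq T(x^*\circ x)$ for all $x\in M$. If equality
holds for $x$, then $T(x\circ y)=T(x)\circ T(y)$ for all $y\in M$. If equality
holds on a set with $\sigma$-weakly dense span, then $T$ is a Jordan
$*$-homomorphism.
\end{lemma}
\begin{proof}
Apply Kadison's inequality $T(a)^2\leq T(a^2)$, from \cite{kad}, to the real
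and imaginary parts of $x$. For the second claim, compose the sesquilinear map
$(x,y)\mapsto T(x\circ y^*)-T(x)\circ T(y)^*$ with a state and use the
Cauchy--Schwarz inequality. The third claim follows by normality.
\end{proof}

A faithful normal state $\rho$, with GNS vector $\xi$, modular operator
$\nabla$ and modular conjugation $J$, defines an inner product
\[ (x|y)_\rho=(\nabla^{1/4}x\xi|\nabla^{1/4}y\xi)=(JyJx\xi|\xi), \]
with $\|x\|_\rho\leq\|x\|$. On a product of matrix algebras we identify $\rho$
with its density, and then
$(x|y)_\rho=\Tr(\rho^{1/2}y^*\rho^{1/2}x)$. The map $T^\dagger$ in the next
proof is the dual map of Accardi and Cecchini \cite{ac}.

\begin{lemma}\label{lem:kms}
Let $\rho$ be a faithful normal state on $N$ such that $\sigma=\rho T$ is
faithful. Then $\|T(x)\|_\rho\leq\|x\|_\sigma$ for all $x\in M$. If equality
holds on a set with $\sigma$-weakly dense span, then $T$ is a Jordan
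$*$-homomorphism.
\end{lemma}
\begin{proof}
For $y\in N^+$ the functional $x\mapsto(T(x)|y)_\rho$ is positive and dominated
by $\|y\|\sigma$. It therefore equals $(\,\cdot\,|T^\dagger(y))_\sigma$ for a
unique $T^\dagger(y)\in M^+$. This defines a unital positive map
$T^\dagger:N\to M$ with $\sigma T^\dagger=\rho$. The map $Z=T^\dagger T$ is
contractive for the operator norm and symmetric for $(\cdot|\cdot)_\sigma$. So
if $\|x\|_\sigma=1$, repeated use of the Cauchy--Schwarz inequality gives
\[ \|Z(x)\|_\sigma^{2^n}\leq\|Z^{2^n}(x)\|_\sigma\leq\|x\|\qquad(n\geq1). \]
Hence $\|Z(x)\|_\sigma\leq1$ and $\|T(x)\|_\rho^2=(x|Z(x))_\sigma\leq1$. If
equality holds then $Z(x)=x$.

If such $x$ have dense span, then $Z=\iota$, because $Z$ is symmetric. For
self-adjoint $a$, Kadison's inequality then gives
\[ a^2=T^\dagger T(a^2)\geq T^\dagger(T(a)^2)\geq(T^\dagger T(a))^2=a^2. \]
Applying $\sigma$ shows that the positive element $T(a^2)-T(a)^2$ is killed by
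$\rho$, and so is zero.
\end{proof}

\section{Contractions of convolution algebras}\label{sec:con}

Let $T_*:L^1(\G_2)\to L^1(\G_1)$ be a contractive algebra homomorphism with
dense range. Its adjoint $T:L^\infty(\G_1)\to L^\infty(\G_2)$ is a normal
injective contraction, and $T(1)$ is a character of $L^1(\G_2)$. By
Theorem~\ref{thm:dp} we may replace $T$ with $x\mapsto T(x)T(1)^*$. Until
Section~\ref{sec:main} we therefore assume that $T(1)=1$, so that $T$ is
positive. In each of three cases we show that $T$ is a Jordan $*$-homomorphism.

\subsection{Trivial scaling groups}

The following lemma is a form of the antipode identity for corepresentations;
compare \cite{bds}, where complete boundedness is assumed.

\begin{lemma}\label{lem:ant}
Let $\G$ have trivial scaling group. Suppose that
$\Delta(z)=\sum_k x_k\otimes y_k$, where $\sum_k x_k^*\circ x_k$ and
$\sum_k y_k^*\circ y_k$ are bounded. Then
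\[ 1\otimes z=\sum_k(R(x_k)\otimes1)\Delta(y_k)
=\sum_k\Delta(y_k)(R(x_k)\otimes1). \]
\end{lemma}
\begin{proof}
Each sum which occurs is a bounded row times a bounded column, and so
converges. We have $(1\otimes z)W=\sum_k W(1\otimes y_k)(x_k\otimes1)$. Slice
the second leg and apply $R$, which is normal and reverses products. By
\eqref{eq:R} we get
\[ (1\otimes z)W^*=\sum_k(R(x_k)\otimes1)W^*(1\otimes y_k). \]
Multiplying on the right by $W$ gives the first equality. For the second, apply
the first to $z^*$ and take adjoints.
\end{proof}

\begin{proposition}\label{prop:kac}
If $\G_1$ and $\G_2$ have trivial scaling groups, then $T$ is a Jordan
$*$-homomorphism.
\end{proposition}
\begin{proof}
For $\alpha,\beta\in L^2(\G_1)$ put
$w_{\alpha\beta}=(1\otimes\alpha)^*W_1(1\otimes\beta)\in L^\infty(\G_1)$ and
$v_{\alpha\beta}=T(w_{\alpha\beta})$. Let $k$ run through an orthonormal basis
of $L^2(\G_1)$. As $W_1$ is unitary,
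$\sum_k w_{k\beta}^*w_{k\beta}=\|\beta\|^2=\sum_k w_{\beta k}w_{\beta k}^*$. By
\eqref{eq:R}, $R_1(w_{\alpha\beta})=w_{\beta\alpha}^*$, and applying $R_1$
gives the same identities with the factors interchanged. Hence
\[ \sum_k w_{k\beta}^*\circ w_{k\beta}=\|\beta\|^2
=\sum_k w_{\beta k}^*\circ w_{\beta k}, \]
and by Lemma~\ref{lem:kad},
\begin{equation}\label{eq:bounds}
\sum_k v_{k\beta}^*\circ v_{k\beta}\leq\|\beta\|^2,\qquad
\sum_k v_{\beta k}^*\circ v_{\beta k}\leq\|\beta\|^2.
\end{equation}

The representation $\pi=\lambda_1T_*$ of $L^1(\G_2)$ is non-degenerate, and
$\ip{v_{\alpha\beta}}{\omega}=(\pi(\omega)\beta|\alpha)$. As $\pi$ is
multiplicative,
\[ \Delta_2(v_{\alpha\beta})=\sum_k v_{\alpha k}\otimes v_{k\beta},\qquad
(\iota\otimes\omega)\Delta_2(v_{\alpha\beta})=v_{\alpha,\pi(\omega)\beta}. \]
Apply Lemma~\ref{lem:ant} to $z=v_{\alpha\beta}$, and slice the second leg with
$\omega$. With $\gamma=\pi(\omega)\beta$, this gives
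\begin{equation}\label{eq:inv}
\sum_k R_2(v_{\alpha k})v_{k\gamma}=(\gamma|\alpha)1
=\sum_k v_{k\gamma}R_2(v_{\alpha k}).
\end{equation}
By \eqref{eq:bounds} all three expressions are bounded linear functions of
$\gamma$. So \eqref{eq:inv} holds for every $\gamma$.

Fix a unit vector $\beta$, and put $x_k=v_{k\beta}$ and
$y_k=R_2(v_{\beta k})^*$. Then $\sum_k y_k^*\circ x_k=1$ by \eqref{eq:inv}, and
$\sum_k y_k^*\circ y_k\leq1$ by \eqref{eq:bounds}. Therefore
\[ 0\leq\sum_k(x_k-y_k)^*\circ(x_k-y_k)\leq\sum_k x_k^*\circ x_k-1
=\sum_k\big(T(w_{k\beta})^*\circ T(w_{k\beta})
-T(w_{k\beta}^*\circ w_{k\beta})\big). \]
Every term on the right is $\leq0$, so every term vanishes. The $w_{k\beta}$
have $\sigma$-weakly dense span, and Lemma~\ref{lem:kad} applies.
\end{proof}

\subsection{Discrete quantum groups}

A quantum group $\G$ is discrete if and only if $L^1(\G)$ has an identity
$\epsilon$, see \cite{runde}. We recall its structure from \cite{vd,nt}. The
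algebra $L^\infty(\G)$ is a product of matrix algebras $\mc B(H_\beta)$, and
$\epsilon$ is a $*$-homomorphism supported by a central projection $z$. There
are an involution $\beta\mapsto\bar\beta$ and unit vectors
$r_\beta\in H_{\bar\beta}\otimes H_\beta$, of full Schmidt rank, such that
\[ \Delta(z)=\sum_\beta r_\beta r_\beta^*,\qquad
\Delta(x)r_\beta=\epsilon(x)r_\beta\quad(x\in L^\infty(\G)). \]
Take Schmidt decompositions
$r_\beta=\sum_i(\rho^\beta_i)^{1/2}\,\bar\xi^\beta_i\otimes\xi^\beta_i$. Let
$\bar e^\beta_{ij}$ and $e^\beta_{ij}$ be the associated matrix units, and let
$\rho^\beta=\sum_i\rho^\beta_ie^\beta_{ii}$, a faithful state on
$\mc B(H_\beta)$. The formula $\kappa(\bar e^\beta_{ij})=e^\beta_{ji}$ defines
an anti-$*$-automorphism $\kappa$ of $L^\infty(\G)$, and
\begin{equation}\label{eq:schmidt}
((x\otimes y)r_\beta|r_\beta)=(y|\kappa(x)^*)_{\rho^\beta}
\qquad(x\in\mc B(H_{\bar\beta}),\ y\in\mc B(H_\beta)).
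\end{equation}

\begin{proposition}\label{prop:disc}
If $\G_2$ is discrete, then so is $\G_1$, and $T$ is a Jordan
$*$-homomorphism.
\end{proposition}
\begin{proof}
As $T_*$ has dense range, $T_*(\epsilon_2)$ is an identity for $L^1(\G_1)$. So
$\G_1$ is discrete and $\epsilon_2T=\epsilon_1$.

Fix a block $\mc B(H_\alpha)$ of $L^\infty(\G_2)$, and put $\rho=\rho^\alpha$.
Let $T_\alpha$ and $T'_\alpha$ be the components in this block of $T$ and of
$\kappa_2T\kappa_1^{-1}$. Both are normal, unital and positive. The vector
state of $r_\alpha$ is a finite sum of product functionals, and $T_*$ is
multiplicative. So, using \eqref{eq:schmidt},
\begin{equation}\label{eq:one}
1=\epsilon_2(T(z_1))=(\Delta_2(T(z_1))r_\alpha|r_\alpha)
=\sum_\beta\sum_{i,j}(\rho^\beta_i\rho^\beta_j)^{1/2}
\big(T_\alpha(e^\beta_{ij})\big|T'_\alpha(e^\beta_{ij})\big)_\rho,
\end{equation}
where $\beta$ runs through the blocks of $L^\infty(\G_1)$.

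Let $\sigma=\rho T_\alpha$ have density $(\sigma_\beta)$ and support $s$. Then
$T_\alpha(1-s)=0$, so $T_\alpha(x)=T_\alpha(sxs)$ for all $x$. By
Lemma~\ref{lem:kms}, applied on $sL^\infty(\G_1)s$,
\[ \|T_\alpha(e^\beta_{ij})\|_\rho^2\leq
(\sigma_\beta^{1/2})_{ii}(\sigma_\beta^{1/2})_{jj}. \]
Consequently
\begin{equation}\label{eq:chain}
\sum_\beta\sum_{i,j}(\rho^\beta_i\rho^\beta_j)^{1/2}
\|T_\alpha(e^\beta_{ij})\|_\rho^2
\leq\sum_\beta\Big(\Tr\big((\rho^\beta)^{1/2}\sigma_\beta^{1/2}\big)\Big)^2
\leq\sum_\beta\Tr\sigma_\beta=1.
\end{equation}
The same bound holds for $T'_\alpha$. So \eqref{eq:one} and the Cauchy--Schwarz
inequality force equality throughout \eqref{eq:chain}.

Equality in the second step makes each $\sigma_\beta$ a multiple of
$\rho^\beta$, so that $s$ is central. Equality in the first step gives
$\|T_\alpha(e^\beta_{ij})\|_\rho=\|e^\beta_{ij}\|_\sigma$ for every block under
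$s$. By Lemma~\ref{lem:kms}, $T_\alpha$ is a Jordan $*$-homomorphism on
$sL^\infty(\G_1)$, and it vanishes on the complementary summand. As $\alpha$
was arbitrary, the proof is complete.
\end{proof}

\subsection{Compact quantum groups}

We use the following facts from \cite[Chapter~1]{nt}. Let $\G$ be compact, with
Haar state $h$. To each irreducible unitary representation
$u^\alpha=(u_{ij})$ there is attached a positive invertible matrix $Q_\alpha$,
with $\Tr Q_\alpha=\Tr Q_\alpha^{-1}=d_\alpha$, such that
\begin{equation}\label{eq:orth}
h(u_{kl}u_{ij}^*)=\delta_{ki}(Q_\alpha)_{jl}/d_\alpha,\qquad
h(u_{ij}^*u_{kl})=\delta_{jl}(Q_\alpha^{-1})_{ki}/d_\alpha.
\end{equation}
An intertwiner from $\delta$ to $\gamma\otimes\beta$ also intertwines
$Q_\delta$ with $Q_\gamma\otimes Q_\beta$. We choose bases in which $Q_\alpha$
is diagonal, with entries $q_i$. Then $u_{ij}$ is an eigenvector of the modular
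operator, with eigenvalue $q_iq_j$. Hence the $u_{ij}$ are orthogonal for
$(\cdot|\cdot)_h$, and
\begin{equation}\label{eq:gram}
\|u_{ij}\|_h^2=(q_j/q_i)^{1/2}/d_\alpha.
\end{equation}
The coefficients of all the $u^\alpha$ span the Hopf $*$-algebra $\Pol(\G)$. We
write $\chi_\alpha=\sum_iu_{ii}$, and
$g(\alpha)=\min_i\max(q_i,q_i^{-1})$. Thus $g(\alpha)$ measures the gap around
$1$ in the spectrum of $Q_\alpha$.

\begin{lemma}\label{lem:gap}
Let $\beta,\gamma_0,\gamma_1,\dots$ be irreducible, with
$\gamma_{n+1}\subseteq\gamma_n\otimes\beta$ for all $n$. Then $g(\gamma_n)$
does not tend to infinity.
\end{lemma}
\begin{proof}
Put $\phi_\gamma(x)=\Tr(Q_\gamma x)/d_\gamma$. Regarding $u^\gamma$ as an
element of $\mc B(H_\gamma)\otimes L^\infty(\G)$, we see from \eqref{eq:orth}
that $\phi_\gamma(x)1=(\iota\otimes h)(u^\gamma(x\otimes1)u^{\gamma*})$. The
tensor product $\gamma\otimes\beta$ is $u^\gamma_{13}u^\beta_{23}$, and
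$u^\beta_{23}$ commutes with $x\otimes1\otimes1$. So for an isometric
intertwiner $V$ from an irreducible $\delta$ to $\gamma\otimes\beta$,
\[ \phi_\delta(V^*(x\otimes1)V)=\phi_\gamma(x). \]

Let $E_\gamma$ be the spectral projection of $Q_\gamma$ for the interval
$(0,1)$. If $g(\gamma)>\max(\|Q_\beta\|,\|Q_\beta^{-1}\|)$, then the
corresponding projection of $Q_\gamma\otimes Q_\beta$ is $E_\gamma\otimes1$,
and so $E_\delta=V^*(E_\gamma\otimes1)V$. Thus, if $g(\gamma_n)\to\infty$, the
sequence $\phi_{\gamma_n}(E_{\gamma_n})$ is eventually constant. However, when
$g(\gamma)>1$ we have $E_\gamma\neq0$, as $\Tr Q_\gamma=\Tr Q_\gamma^{-1}$, and
so
\[ 0<\phi_\gamma(E_\gamma)\leq g(\gamma)^{-2}\Tr(Q_\gamma^{-1}E_\gamma)/d_\gamma
\leq g(\gamma)^{-2}. \]
This is a contradiction.
\end{proof}

\begin{proposition}\label{prop:cpt}
If $\G_2$ is compact, then so is $\G_1$, and $T$ is a Jordan $*$-homomorphism.
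\end{proposition}
\begin{proof}
As $T_*$ has dense range, $h_2T$ is a normal invariant state. So $\G_1$ is
compact, by \cite[Proposition~3.1]{bt}, and $h_1=h_2T$.

Let $u^\alpha=(u_{ij})$ be an irreducible representation of $\G_1$, of
dimension $n$. The elements $v_{ij}=T(u_{ij})$ are linearly independent, and
$\Delta_2(v_{ij})=\sum_kv_{ik}\otimes v_{kj}$. The functionals
$h_2(a\,\cdot\,)$, for $a\in\Pol(\G_2)$, form a dense subspace of $L^1(\G_2)$.
So one of them, say $\omega$, has $\omega(v_{ij})=\delta_{ij}$. Then
$v_{ij}=(\iota\otimes\omega)\Delta_2(v_{ij})$ lies in $\Pol(\G_2)$, by the
orthogonality relations. Thus $(v_{ij})$ is an irreducible corepresentation of
$\Pol(\G_2)$, and
\[ (T(u_{ij}))=Au^{\alpha'}A^{-1} \]
for an irreducible unitary representation $\alpha'$ of $\G_2$ and an invertible
scalar matrix $A$. In particular $T(\chi_\alpha)=\chi_{\alpha'}$, and
$\alpha\mapsto\alpha'$ is injective. Put $c(\alpha)=d_{\alpha'}/d_\alpha$.

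The map $T$ carries the coefficient space of $\alpha$ onto that of $\alpha'$,
and has determinant $1$ for the bases of matrix coefficients. By
\eqref{eq:gram}, the Gram determinants of these bases are $d_\alpha^{-n^2}$ and
$d_{\alpha'}^{-n^2}$. As $T$ is contractive from $\|\cdot\|_{h_1}$ to
$\|\cdot\|_{h_2}$, we have $c(\alpha)\geq1$, and equality makes $T$ isometric
on the coefficient space. By Lemma~\ref{lem:kms}, it remains to prove that
$c(\alpha)\leq1$ for every $\alpha$.

By \eqref{eq:orth},
$h_1(\chi_\alpha^*\circ\chi_\alpha)=1=h_2(\chi_{\alpha'}^*\circ\chi_{\alpha'})$.
Since $h_2$ is faithful, equality holds in Lemma~\ref{lem:kad} for
$\chi_\alpha$ and for $\chi_\alpha^*$. This has two consequences. Firstly,
$h_1(\chi_\alpha^*\circ u_{kl})=h_2(\chi_{\alpha'}^*\circ v_{kl})$, which by
\eqref{eq:orth} says that
\[ (Q_\alpha+Q_\alpha^{-1})/d_\alpha
=A(Q_{\alpha'}+Q_{\alpha'}^{-1})A^{-1}/d_{\alpha'}. \]
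So every eigenvalue $q$ of $Q_{\alpha'}$ satisfies $q+q^{-1}\geq2c(\alpha)$,
and hence
\begin{equation}\label{eq:gc}
g(\alpha')\geq c(\alpha).
\end{equation}
Secondly, $T(\chi_\beta^m)=\chi_{\beta'}^m$ for all $\beta$ and $m$. So if
$\beta^{\otimes m}=\bigoplus_\gamma N_m(\gamma)\gamma$, then
$(\beta')^{\otimes m}=\bigoplus_\gamma N_m(\gamma)\gamma'$.

Suppose that $c(\beta)>1$. Consider the Markov chain on the irreducible
representations of $\G_2$ which starts at the trivial one, and moves from
$\delta$ to $\eta$ with probability $Nd_\eta/(d_\delta d_{\beta'})$, where $N$
is the multiplicity of $\eta$ in $\delta\otimes\beta'$. Its position at time
$m$ has the form $\gamma_m'$, and $\gamma_m=\gamma$ with probability
$N_m(\gamma)d_{\gamma'}/d_{\beta'}^m$. The expectation of $1/c(\gamma_m)$ is
therefore
\[ \sum_\gamma N_m(\gamma)d_\gamma/d_{\beta'}^m=c(\beta)^{-m}. \]
This is summable in $m$, so $c(\gamma_m)\to\infty$ almost surely. By
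\eqref{eq:gc}, this contradicts Lemma~\ref{lem:gap}.
\end{proof}

\subsection{The main result}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\G_1$ and $\G_2$ be locally compact quantum groups, and suppose that one
of the following holds:
\begin{enumerate}
\item $\G_1$ and $\G_2$ have trivial scaling groups (for instance, they are Kac
algebras);
\item $\G_2$ is discrete;
\item $\G_2$ is compact.
\end{enumerate}
Let $T_*:L^1(\G_2)\to L^1(\G_1)$ be a contractive algebra homomorphism with
dense range, and let $T$ be its adjoint. Then $u=T(1)$ is a unitary with
$\Delta_2(u)=u\otimes u$, the map $\theta:x\mapsto T(x)u^*$ is a Jordan
$*$-homomorphism, and $T_*$ is a metric surjection.

If $T_*$ is also injective, then it is an isometric isomorphism, and $\theta$
is a $*$-isomorphism or an anti-$*$-isomorphism intertwining the coproducts.
Consequently $\G_1$ is isomorphic to $\G_2$ or to $\G_2'$.
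\end{theorem}
\begin{proof}
The claims about $u$ are Theorem~\ref{thm:dp}(1). By
Proposition~\ref{prop:kac}, \ref{prop:disc} or~\ref{prop:cpt}, $\theta$ is a
Jordan $*$-homomorphism. It is injective, and hence isometric. So $T$ is an
isometry, which means that $T_*$ is a metric surjection. An injective metric
surjection is an isometric isomorphism, and Theorem~\ref{thm:dp}(2) gives the
rest.
\end{proof}

Compactness and discreteness are invariants of the Banach algebra $L^1(\G)$,
by \cite{runde}. So for a contractive isomorphism it does not matter which of
the two quantum groups is assumed compact or discrete. The theorem also covers
positive homomorphisms with dense range, since then $T(1)$ is a positive
unitary, and so $\|T\|=\|T(1)\|=1$.

\section{Almost isometric isomorphisms}

We now show that the bound $\|T_*\|\leq1$ cannot be relaxed. Our examples are
cocycle bicrossed products in the sense of \cite{vv}. They are suggested by the
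Kac exact sequence \cite{bsv}, which relates such cocycles to the third
cohomology of an ambient group; we use the hyperbolic volume class of $PGL_2$.
We give a direct construction, which needs neither of these references.

\subsection{The Bloch--Wigner function}

Let $D(z)=\im\operatorname{Li}_2(z)+\arg(1-z)\log|z|$. We use the following
facts, see \cite{zag}. The function $D$ is continuous on $\mathbb P^1(\C)$,
zero on $\mathbb P^1(\R)$ and strictly positive on the upper half-plane, and
$D(1/\bar z)=D(z)$. Put
\[ \vol(z_0,z_1,z_2,z_3)
=D\Big(\frac{(z_0-z_2)(z_1-z_3)}{(z_0-z_3)(z_1-z_2)}\Big), \]
with value $0$ when two of the points coincide. This function is alternating
and $PGL_2(\C)$-invariant, and it satisfies the five-term relation
$\sum_{j=0}^4(-1)^j\vol(z_0,\dots,\widehat{z_j},\dots,z_4)=0$.

\begin{lemma}\label{lem:D}
The function $D$ lies in the Fourier--Stieltjes algebra of $\C^\times$, with
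norm at most $\pi^2/6$.
\end{lemma}
\begin{proof}
Expanding in power series inside the unit disc, and using $D(1/\bar z)=D(z)$,
\[ D(e^{r+i\vartheta})=\sum_{n\geq1}\frac{\sin n\vartheta}{n^2}
(1+n|r|)e^{-n|r|}. \]
The function $(1+|r|)e^{-|r|}$ is the convolution square of $e^{-|r|}$. So it
is positive definite, with value $1$ at $0$. Hence the $n$th term has norm at
most $n^{-2}$.
\end{proof}

\subsection{A family of Kac algebras}

Let $k=\mathbb Q(i)$ and $L=k(\sqrt2)\subseteq\C$. Put
\[ G=PGL_2(k),\qquad X=\mathbb P^1(k),\qquad Y=L\setminus k. \]
The stabiliser of $\infty$ is the affine group of $k$, which acts simply
transitively on $Y$. So $G$ acts simply transitively on $X\times Y$; we use
this constantly.

A \emph{square} is a $G$-orbit $\sigma=[x_0,x_1;y_0,y_1]$ in $X^2\times Y^2$.
It is a \emph{unit} if $y_0=y_1$, and is \emph{thin} if $x_0=x_1$. Two squares
are \emph{composable} if they can be written as $\sigma=[x_0,x_1;y_0,y_1]$ and
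$\sigma'=[x_1,x_2;y_0,y_1]$, and then $\sigma\sigma'=[x_0,x_2;y_0,y_1]$ is well
defined. For a function $c$ on squares with values in an abelian group, put
\[ \partial c(x_0,x_1,x_2;y_0,y_1)=\partial c(\sigma,\sigma')
=c(\sigma)+c(\sigma')-c(\sigma\sigma'). \]
Let $f(\sigma)=\vol(x_0,x_1,y_0,y_1)$. The five-term relation says that
\begin{equation}\label{eq:five}
\partial f(x_0,x_1,x_2;y_0,y_1)=\vol(x_0,x_1,x_2,y_1)-\vol(x_0,x_1,x_2,y_0).
\end{equation}

Let $M$ be the von Neumann algebra of operators on $\ell^2(X^2\times Y)$ which
commute with $\ell^\infty(X^2)$ and with $G$. Its elements are the functions
$a$ on squares for which the matrices $(a[x_0,x_1;y_0,y_1])_{y_0,y_1}$ are
uniformly bounded on $\ell^2(Y)$. Similarly, by the commutation theorem,
$M\vnten M$ consists of the functions on pairs of squares which define bounded
operators. The indicator function $e_\sigma$ of a square is a partial isometry
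in $M$, and
\begin{equation}\label{eq:prod}
e_{[x_0,x_1;y_0,y_1]}\,e_{[x_0,x_1;y_1,y_2]}=e_{[x_0,x_1;y_0,y_2]}.
\end{equation}
For $t\in\R$ and $a\in M$, define
\[ T_t(a)(\sigma)=e^{itf(\sigma)}a(\sigma),\qquad
\Delta_t(a)(\sigma,\sigma')=e^{it\partial f(\sigma,\sigma')}a(\sigma\sigma'), \]
with $\Delta_t(a)(\sigma,\sigma')=0$ if $\sigma,\sigma'$ are not composable.

\begin{proposition}\label{prop:fam}
Each $\G_t=(M,\Delta_t)$ is a unimodular Kac algebra, and $\G_t'\cong\G_{-t}$.
The maps $T_t$ form a group of normal maps on $M$, with
$\|T_t\|_{cb}\leq e^{\pi^2|t|/6}$, and
\begin{equation}\label{eq:int}
\Delta_tT_{t-s}=(T_{t-s}\otimes T_{t-s})\Delta_s\qquad(s,t\in\R).
\end{equation}
\end{proposition}
\begin{proof}
The function $f$ vanishes on thin squares. Every other square has the form
$[0,\infty;y_0,y_1]$, and there $f$ takes the value $D(y_0/y_1)$. By
Lemma~\ref{lem:D}, this is a Schur multiplier of $\mc B(\ell^2(Y))$ with
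completely bounded norm at most $\pi^2/6$. So pointwise multiplication by $f$
is a normal map on $M$ with the same bound. Exponentiating gives the claims
about $T_t$.

The map
\[ G\times X^3\times Y\to(X^2\times Y)^2;\qquad
(g,x_0,x_1,x_2,y)\mapsto\big((x_0,x_1,y),g\cdot(x_1,x_2,y)\big) \]
is a bijection. In these coordinates $\Delta_0(a)$ acts on the variable $y$
alone, by the matrix $a[x_0,x_2;\cdot,\cdot]$. By \eqref{eq:five},
$\Delta_t(a)=\Omega^*\Delta_0(a)\Omega$, where $\Omega$ is multiplication by
$e^{it\vol(x_0,x_1,x_2,y)}$. So $\Delta_t$ is a normal unital $*$-homomorphism
into $M\vnten M$. Equation \eqref{eq:int} is immediate from the definitions. As
composition of squares is associative, $\Delta_0$ is coassociative, and hence
so is $\Delta_t$.

For $a\in M^+$ let $\varphi(a)=\sum_ua(u)$, the sum being over all units. Then
$\varphi(a^*a)=\sum_\sigma|a(\sigma)|^2=\varphi(aa^*)$, and the projections
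$e_u$ have trace $1$ and sum to $1$. So $\varphi$ is a normal semifinite
faithful trace. A square $\sigma$ is composable with a unit only if it is
itself a unit. In that case $\partial f(\sigma,u)=0$, and $\sigma u$ runs once
through all the units as $u$ runs through the units composable with $\sigma$.
So $(\iota\otimes\varphi)\Delta_t(a)=\varphi(a)1$ for
$a\in M^+$ of finite trace, and in the same way
$(\varphi\otimes\iota)\Delta_t(a)=\varphi(a)1$. Thus $\G_t$ is a locally
compact quantum group with a two-sided invariant trace, that is, a unimodular
Kac algebra.

Finally, interchanging $y_0$ and $y_1$ defines an anti-$*$-automorphism of $M$.
It changes the sign of $f$, and so intertwines $\Delta_t$ with $\Delta_{-t}$.
\end{proof}

\subsection{Distinguishing the Kac algebras}

Let $y\mapsto\tilde y$ be the non-trivial automorphism of $L$ over $k$, and let
$N(y)=y\tilde y\in k$.

\begin{lemma}\label{lem:cycle}
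Let $c$ be a function on squares, with values in an abelian group, such that
\[ c[x_0,x_1;y_0,y_1]+c[x_0,x_1;y_1,y_2]=c[x_0,x_1;y_0,y_2] \]
always holds. Suppose that $\partial c(x_0,x_1,x_2;y_0,y_1)=0$ whenever
$x_0=x_2$. Then
\[ \partial c(\infty,0,1;y_0,y_1)+\partial c(\infty,0,1;\tilde y_0,\tilde y_1)=0
\qquad(y_0,y_1\in Y). \]
\end{lemma}
\begin{proof}
The second hypothesis shows that $c$ vanishes on thin squares, and changes sign
when $x_0$ and $x_1$ are interchanged. Put $c_0(y_0,y_1)=c[0,\infty;y_0,y_1]$.
For $\mu\in k^\times$, invariance under $z\mapsto\mu z$ and $z\mapsto\mu/z$
gives
\[ c_0(\mu y_0,\mu y_1)=c_0(y_0,y_1),\qquad
c_0(\mu/y_0,\mu/y_1)=-c_0(y_0,y_1). \]
By the first of these and additivity, $\ell(\mu)=c_0(y,\mu y)$ does not depend
on $y$, and $\ell$ is a homomorphism on $k^\times$. Writing $N_j=N(y_j)$, we
have $\tilde y_j=N_j/y_j$, and so
\[ c_0(\tilde y_0,\tilde y_1)=c_0(N_0/y_0,N_0/y_1)+\ell(N_1/N_0)
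=-c_0(y_0,y_1)+\ell(N_1/N_0). \]
Hence, if $m\in G$ sends $x_0$ to $0$ and $x_1$ to $\infty$, then
\[ c[x_0,x_1;y_0,y_1]+c[x_0,x_1;\tilde y_0,\tilde y_1]
=\ell\big(N(m(y_1)/m(y_0))\big). \]
For the pairs $(\infty,0)$, $(0,1)$ and $(\infty,1)$ we may take $m(z)$ to be
$1/z$, $z/(z-1)$ and $1/(z-1)$, respectively. The third function is the product
of the first two, and the result follows.
\end{proof}

Let $\Lambda$ be the countable subgroup of $\R$ generated by $D(L)$, and put
\[ v=D(i+\sqrt2)+D(i-\sqrt2). \]
Both points lie in the upper half-plane. So, using Lemma~\ref{lem:D},
$0<v\leq\pi^2/3$.

\begin{proposition}\label{prop:dist}
If $\G_s\cong\G_t$, then $sv\in t\Lambda+2\pi\mathbb Z$.
\end{proposition}
\begin{proof}
Let $\theta$ be a $*$-automorphism of $M$ with
$\Delta_t\theta=(\theta\otimes\theta)\Delta_s$. We first show that $\theta$
permutes the lines $\C e_\sigma$.

There is exactly one thin unit; let $p$ be the associated projection. It is
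central, and $pM$ consists of the elements supported on thin squares. This
algebra is finite, as $\varphi(p)=1$. On the other hand, $(1-p)M$ is isomorphic
to the commutant of $k^\times$ on $\ell^2(Y)$. As $k^\times$ acts freely on $Y$
with infinitely many orbits, $(1-p)M$ is properly infinite. Hence
$\theta(p)=p$.

For $\sigma=[x_0,x_1;y_0,y_1]$, let $l(\sigma)$ be the thin square
$[x_0,x_0;y_0,y_1]$. For any $r\in\R$, the element $\Delta_r(a)(p\otimes1)$
takes the value $a(\sigma)$ at $(l(\sigma),\sigma)$, and vanishes at all other
pairs. So the $e_\nu$, for thin $\nu$, are exactly the non-zero $a\in pM$ with
$\Delta_r(a)(p\otimes1)=a\otimes a$. Moreover
\[ M_\nu=\{a\in M:\Delta_r(a)(p\otimes1)=e_\nu\otimes a\} \]
is the space of elements supported on $l^{-1}(\nu)$. Thus $\theta$ permutes the
spaces $M_\nu$. It preserves the one for which $e_\nu=p$. This is the algebra
of elements supported on units, whose minimal projections are the $e_u$. So
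$\theta$ permutes the $e_u$, and hence preserves $\varphi$.

Each space $e_uM_\nu$ is spanned by a single $e_\sigma$, and every square
arises in this way. Therefore $\theta(e_\sigma)=c(\sigma)e_{\phi(\sigma)}$ for
a permutation $\phi$ of the squares and scalars $c(\sigma)\in\mathbb T$. Since
$a(\sigma)=\varphi(e_\sigma^*a)$, we have
$\theta(a)(\phi(\sigma))=c(\sigma)a(\sigma)$ for all $a\in M$.

By \eqref{eq:prod}, $c$ satisfies the first hypothesis of
Lemma~\ref{lem:cycle}, written multiplicatively. For composable
$\sigma,\sigma'$, evaluate
$(\theta\otimes\theta)\Delta_s(e_{\sigma\sigma'})
=\Delta_t\theta(e_{\sigma\sigma'})$ at $(\phi(\sigma),\phi(\sigma'))$. As
$\partial f$ takes values in $\Lambda$, we find that
\[ c(\sigma)c(\sigma')e^{is\partial f(\sigma,\sigma')}
\in c(\sigma\sigma')\,e^{it\Lambda}. \]
So, regarding $c$ as taking values in $\mathbb T/e^{it\Lambda}$, we have
$\partial c=e^{-is\partial f}$. By \eqref{eq:five}, this is trivial when
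$x_0=x_2$, and so Lemma~\ref{lem:cycle} applies. Also by \eqref{eq:five},
$\partial f(\infty,0,1;y_0,y_1)=D(y_1)-D(y_0)$. Taking $y_0=\sqrt2$ and
$y_1=i+\sqrt2$, we conclude that $e^{isv}\in e^{it\Lambda}$.
\end{proof}

\begin{theorem}\label{thm:nogap}
There are unimodular Kac algebras $\G_t$, $t\in\R$, with the following
properties.
\begin{enumerate}
\item For all $s,t$ there is an algebra isomorphism
$T_*:L^1(\G_t)\to L^1(\G_s)$ such that $\|T_*\|_{cb}$ and $\|T_*^{-1}\|_{cb}$
are at most $e^{\pi^2|t-s|/6}$.
\item If $0<|s|\leq1$, then $\G_s$ is isomorphic to neither $\G_0$ nor $\G_0'$.
\item For each $t$, there are only countably many $s$ such that $\G_s$ is
isomorphic to $\G_t$ or to $\G_t'$.
\end{enumerate}
In particular, there is no constant $C>1$ for which the existence of an
isomorphism of convolution algebras with $\|T_*\|_{cb}\|T_*^{-1}\|_{cb}<C$
determines a Kac algebra up to commutant.
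\end{theorem}
\begin{proof}
For the first claim take the preadjoint of $T_{t-s}$, and use
Proposition~\ref{prop:fam}. The other two follow from
Proposition~\ref{prop:dist}, as $\G_t'\cong\G_{-t}$, $0<v<2\pi$, and $\Lambda$
is countable.
\end{proof}

\section{The positive quantum $ax+b$ groups}

We finish by showing that some hypothesis on the quantum groups is needed in
Theorem~\ref{thm:main}. Let $0<b<1$, with $b^2$ irrational, and put
$Q=b+b^{-1}$. Faddeev's quantum dilogarithm is
\[ e_b(z)=\exp\int_{\R+i0}\frac{e^{-2izt}}{4\sinh(bt)\sinh(t/b)}\frac{dt}{t}
\qquad(|\im z|<Q/2). \]
Put $\psi_b=1/e_b$. We use the following facts, from \cite[Sections~2
and~3]{kash} and the appendices of \cite{fkv,ak}.

The function $\psi_b$ is unimodular on $\R$. Uniformly in closed substrips,
$\psi_b(z)\to1$ as $\operatorname{Re}z\to-\infty$, while
$\psi_b(z)e^{i\pi z^2}$ has a finite limit as $\operatorname{Re}z\to+\infty$.
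For $-Q/2<-\varepsilon<\im w<0$,
\begin{equation}\label{eq:ft}
\hat\psi_b(w):=\int_{\R-i\varepsilon}\psi_b(z)e^{2\pi iwz}\,dz
=\zeta_b\,e^{\pi Qw}e_b(w+iQ/2),
\end{equation}
where $\zeta_b$ is a non-zero constant. The right-hand side is meromorphic,
with no zeros or poles on $\R\setminus\{0\}$. Let $\mathsf q$ and
$\mathsf p=(2\pi i)^{-1}d/dx$ be the position and momentum operators on
$H=L^2(\R)$, and put
\[ W_b(z)=e^{2\pi i\mathsf p_1\mathsf q_2}\,
\psi_b(\mathsf q_1+\mathsf p_2-\mathsf q_2+z)\in\mc B(H\otimes H)
\qquad(-Q/2<\im z\leq0). \]
Then $W_b=W_b(0)$ is a multiplicative unitary.

Let $\Delta_b(x)=W_b^*(1\otimes x)W_b$ for $x\in\mc B(H)$. On the positive
operators $A=e^{2\pi b\mathsf p}$ and $B=e^{2\pi b\mathsf q}$, this coproduct
is given by $\Delta_b(A)=A\otimes A$ and $\Delta_b(B)=B\otimes A+1\otimes B$.
The pair $\mathbb B_b=(\mc B(H),\Delta_b)$ is a locally compact quantum group.
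Up to passing to the commutant, it is the quantum plane of Ip \cite{ip}, which
is the rank one case of the quantum Borel groups of \cite{dssv}.

Fix two such parameters $b'<b$, so that $Q'=b'+1/b'>Q$, and put
$\delta=(Q'-Q)/4$. The next lemma rests on a L\'evy--Khintchine formula for a
ratio of double sine functions; formulas of this kind appear in Ostrovsky's
work on Barnes beta distributions \cite{ost}.

\begin{lemma}\label{lem:mu}
There is a probability measure $\mu$ on $\R$ such that
\[ \int\psi_b(x-s)\,d\mu(s)=\psi_{b'}(x-i\delta)\qquad(x\in\R). \]
Its Fourier transform $\hat\mu(w)=\int e^{2\pi iws}d\mu(s)$ has no real zeros,
and tends to $0$ at infinity.
\end{lemma}
\begin{proof}
Splitting the defining integrand of $e_b$ into its odd and even parts gives
\[ \log e_b(z)=\text{const}+\frac{i\pi z^2}{2}
-i\int_0^\infty\Big(\frac{\sin2zt}{2\sinh(bt)\sinh(t/b)}-\frac zt\Big)
\frac{dt}t. \]
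So, by \eqref{eq:ft}, for $\im w$ small and negative,
\[ \log\hat\psi_b(w)=\text{const}+\frac{\pi Qw+i\pi w^2}{2}
+\int_0^\infty\Big(e^{-2iwt}A_b(t)-e^{2iwt}B_b(t)+\frac{iw-Q/2}{t}\Big)
\frac{dt}t, \]
where
\[ A_b(t)=\frac1{(1-e^{-2bt})(1-e^{-2t/b})},\qquad
B_b(t)=\frac1{(e^{2bt}-1)(e^{2t/b}-1)}. \]
Put $\alpha=A_{b'}-A_b$ and $\beta=B_b-B_{b'}$. The function
$x\mapsto\log(1-\exp(-e^x))$ is concave, and $x\mapsto\log(\exp(e^x)-1)$ is
convex. It follows that $\alpha,\beta\geq0$. Both functions decay exponentially
at infinity, and both equal $\delta/t+O(1)$ near $0$. By the
L\'evy--Khintchine theorem there is a probability measure $\mu$ with
\[ \log\hat\mu(w)=\int_0^\infty
\big((e^{-2iwt}-1)\alpha(t)+(e^{2iwt}-1)\beta(t)\big)\frac{dt}t. \]
It has exponential moments, and this formula holds in a strip around $\R$; see
\cite[Theorems~8.1 and~25.17]{sato}. Clearly $\hat\mu$ has no real zeros. As
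$\int_0^\infty(\alpha+\beta)\,dt/t=\infty$, the Riemann--Lebesgue lemma shows
that $\hat\mu\to0$ at infinity.

Comparing the formulas above, we find a constant $C$ with
$e^{-2\pi\delta w}\hat\psi_{b'}(w)=C\hat\mu(w)\hat\psi_b(w)$ for $\im w$ small
and negative. For small $\varepsilon>0$, uniqueness of Fourier transforms gives
\[ \psi_{b'}(x-i\delta-i\varepsilon)=C\int\psi_b(x-s-i\varepsilon)\,d\mu(s). \]
Letting $x\to-\infty$ shows that $C=1$. Now let $\varepsilon\to0$.
\end{proof}

\begin{theorem}\label{thm:axb}
There is an injective, completely contractive algebra homomorphism
$T_*:L^1(\mathbb B_{b'})\to L^1(\mathbb B_b)$ with dense range which is neither
isometric nor surjective.
\end{theorem}
\begin{proof}
With $\mu$ as in Lemma~\ref{lem:mu}, define a normal unital completely positive
map on $\mc B(H)$ by
\[ T(x)=\int e^{-2\pi is\mathsf p}\,x\,e^{2\pi is\mathsf p}\,d\mu(s). \]
Conjugation by $e^{-2\pi is\mathsf p}$ fixes $\mathsf p$ and sends $\mathsf q$
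to $\mathsf q-s$. So the lemma gives $(T\otimes\iota)(W_b)=W_{b'}(-i\delta)$.

For real $z$, the operator $W_{b'}(z)$ is the conjugate of $W_{b'}$ by
$1\otimes e^{-2\pi iz\mathsf q}$. The pentagon equation therefore gives
\[ (\Delta_{b'}\otimes\iota)(W_{b'}(z))=W_{b'}(z)_{13}W_{b'}(z)_{23}. \]
Both sides are bounded and strongly continuous on the strip
$-\delta\leq\im z\leq0$, and holomorphic in its interior. So the identity holds
at $z=-i\delta$.

Let $\pi(\omega)=(\omega\otimes\iota)(W_b)$, a representation of
$L^1(\mathbb B_b)$. We have just shown that $\pi T_*$ is multiplicative on
$L^1(\mathbb B_{b'})$. To conclude that $T_*$ is multiplicative, we check that
$\pi$ is injective. Put
$U(y,w)=e^{2\pi iy\mathsf p}e^{-2\pi iw\mathsf q}$; these Weyl operators have
$\sigma$-weakly dense span in $\mc B(H)$. Expand $\psi_b$ as a Fourier integral
in the definition of $W_b$. This shows that, away from the diagonal,
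$\pi(\omega)$ has a continuous integral kernel, whose modulus at $(y,y-w)$ is
$|\hat\psi_b(w)|\,|\ip{U(y,w)}{\omega}|$. So $\pi(\omega)=0$ forces $\omega=0$.

Finally, $T(U(y,w))=\hat\mu(w)U(y,w)$. As $\hat\mu$ has no zeros, $T_*$ is
injective. For the same reason $\mu*L^1(\R)$ is dense in $L^1(\R)$, by Wiener's
Tauberian theorem. Since conjugation by $e^{2\pi is\mathsf p}$ is a continuous
action of $\R$ on $\mc B(H)_*$, it follows that $T_*$ has dense range. As
$\hat\mu\to0$ at infinity, $T$ is not bounded below. So $T_*$ is not
surjective, and hence, having dense range, is not isometric.
\end{proof}

Thus any proof that contractive isomorphisms are isometric for all locally
compact quantum groups would have to use surjectivity, which plays no part in
Section~\ref{sec:con}. We leave that question open.

\end{document}
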